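\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\newcommand{\cht}{\widetilde{\ch}}
\newcommand{\Tdt}{\widetilde{\Td}}
\newcommand{\db}{\bar\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathsf N}
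\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\An}{\mathbf{An}}

\begin{document}
\title{Generalized holomorphic analytic torsion\\ without projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We extend the generalized analytic torsion classes of Burgos Gil, Freixas i Montplet and Li\c tcanu from projective morphisms to all holomorphic maps between compact complex manifolds, and to all proper morphisms between smooth complex algebraic varieties. In the algebraic case the theories are again classified by real additive genera. In the analytic case every genus gives a canonical theory, and these are exactly the theories that satisfy a Fubini identity with the theory of trivial genus. The main new tool is that every compact complex manifold carries a formal integral combination of hermitian metrics, of total weight one, that is locally a combination of K\"ahler metrics. As an application, we prove the Riemann-Roch theorem in Bott-Chern cohomology using only elliptic heat kernels.
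\end{abstract}

\section{Introduction}

The purpose of this paper is to free the theory of generalized holomorphic analytic torsion from its projectivity hypothesis. We construct torsion classes for every holomorphic map between compact complex manifolds and every bounded complex with coherent cohomology. Neither K\"ahler metrics nor locally free resolutions are assumed to exist. We first review the earlier work.

Ray and Singer \cite{RS} defined holomorphic torsion as a regularized determinant of the Dolbeault complex. Following Quillen, Bismut, Gillet and Soul\'e \cite{BGS1} used it to refine the degree one part of the Grothendieck-Riemann-Roch theorem to an identity of forms. Bismut and K\"ohler \cite{BK} obtained torsion forms of all degrees, for K\"ahler fibrations and vector bundles with locally free direct images. The behavior of these forms under immersions was determined by Bismut \cite{Bi1}, and under composition by Berthomieu and Bismut \cite{BB} and Ma \cite{Ma}.

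Burgos Gil, Freixas i Montplet and Li\c tcanu \cite{BFL} gave these results an axiomatic form, building on \cite{BL}. Let $f\colon X\to Y$ be a projective morphism of smooth varieties and $\F$ a bounded complex of coherent sheaves on $X$. Put hermitian structures on $\F$, on $f_*\F$ and on the tangent complex $T_f$. A torsion class is a current $T$, taken modulo $\operatorname{Im}\partial+\operatorname{Im}\db$, such that
\begin{equation}\label{eq:main}
dd^cT=\ch(\overline{f_*\F})-f_*\bigl(\ch(\overline\F)\Td(\overline T_f)\bigr).
\end{equation}
A \emph{theory} is a choice of such classes that is additive and respects transverse base change, the projection formula and composition. The main theorem of \cite{BFL} is that theories correspond bijectively to real additive genera. The Bismut-K\"ohler classes correspond to $-R/2$, where $R$ is the genus of Gillet and Soul\'e. The proof rests on the generation of the derived category of $\PP^n$ by line bundles.

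Beyond projective morphisms and K\"ahler fibrations, the general results known to us concern cohomology classes. O'Brian, Toledo and Tong \cite{OTT} proved Riemann-Roch in Hodge cohomology; see also \cite{CS}. In Bott-Chern cohomology it was proved by Bismut \cite{Bi2} for proper submersions with locally free direct images. Bismut, Shen and Wei \cite{BSW}, using work of Block \cite{Bl} and Qiang \cite{Qi}, proved it for all maps of compact manifolds. Their theorem says that \eqref{eq:main} has a solution, but it does not select solutions that are compatible with base change and composition.

Our main result is Theorem \ref{thm:main}. It has three parts.
\begin{enumerate}
\item Every real additive genus $S$ defines a canonical theory $T_S$ for all holomorphic maps of compact complex manifolds, and one for all proper morphisms of smooth algebraic varieties. They agree with each other and with the theory of \cite{BFL} on their common domains.
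\item For proper morphisms of algebraic varieties there are no other theories.
\item Any theory for compact complex manifolds agrees with a unique $T_S$ on projective morphisms and on all maps with Moishezon source. It equals $T_S$ if and only if it satisfies a Fubini identity with $T_0$.
\end{enumerate}
The algebraic statements are deduced from \cite{BFL} by formal arguments. Most of the paper is needed for the analytic ones.

The graph of $f$ factors it into a closed immersion and the projection $X\times Y\to Y$. Closed immersions are treated by deformation to the normal cone, as in \cite{BL,BSW}. For the projection we use heat kernels. The local index theorem fails for a general hermitian metric, and this is why the hypoelliptic Laplacian appears in \cite{Bi2,BSW}. We avoid the difficulty with \emph{virtual K\"ahler metrics} (Theorem \ref{thm:virtual}). These are formal sums $\sum c_a[\omega_a]$ of hermitian metrics, with $\sum c_a=1$, in which the non-K\"ahler terms cancel near every point. Heat coefficients are local, so the K\"ahler local index theorem applies to the sum.

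No new immersion formula has to be proved by analysis. We prove one Fubini identity for products, and then correct the heat kernel torsion by a cohomology class read off from the diagonal. This use of the diagonal goes back to Bost \cite{Bo} and is central in \cite[\S6]{BFL}. The formal arguments of Sections \ref{sec:comp} and \ref{sec:gen} are also close to the construction of push-forwards in oriented cohomology theories \cite{Pa}.

Three questions remain open. We do not know whether the Fubini identity in the third statement is automatic, so the classification for non-Moishezon manifolds is conditional on it. We do not treat proper maps between arbitrary non-compact complex manifolds. Finally, we identify $T_{-R/2}$ with the Bismut-K\"ohler classes only in the projective algebraic case.

We use real forms and $dd^c=\frac{i}{2\pi}\partial\db$. To pass to the normalization of \cite{BFL}, multiply the $(p,p)$ component of a torsion class by $\frac12(2\pi i)^p$.

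\section{Currents, hermitian structures and direct images}

In this section we fix the notation and state the axioms. We work either in the category $\Alg$ of smooth separated complex algebraic varieties, or in the category $\An$ of compact complex manifolds. We write $D(X)$ for the bounded derived category of complexes with coherent cohomology, and all functors on it are derived. We use freely the coherence of proper direct images, the projection formula and transverse base change.

Let $\widetilde A(X)$ and $\widetilde D(X)$ be the spaces of real sums of $(p,p)$-forms and of $(p,p)$-currents, modulo $\operatorname{Im}\partial+\operatorname{Im}\db$. If $X$ is compact, $\widetilde A(X)$ is Hausdorff \cite{Sch}. For a morphism $f\colon X\to Y$, let $N_f$ be the set of non-zero covectors at points $f(x)$ that are killed by the transpose of $df_x$. Two morphisms $f,g$ to $Y$ are \emph{transverse} if $N_f\cap N_g=\emptyset$.

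By \cite[\S4]{BL}, if $\eta\in\widetilde D(X)$ and $dd^c\eta$ has wave front set in a closed cone $\Sigma$, then $\eta$ has a representative with wave front set in $\Sigma$, unique up to $\partial$ and $\db$ of such currents. Thus $g^*\eta$ is defined when $N_g\cap\Sigma=\emptyset$. These inverse images commute with direct images in transverse squares \cite[\S2]{BFL}. It also follows that $\widetilde A(X)\subset\widetilde D(X)$, and that the Aeppli cohomology $H_A(X)=\ker dd^c$ consists of smooth classes. It satisfies the projective bundle formula \cite[\S1]{BL}.

For a class $\eta$ on $Y\times\PP^1$ that can be restricted to the fibers, the Poincar\'e-Lelong formula gives
\begin{equation}\label{eq:PL}
\eta|_0-\eta|_\infty=\int_{\PP^1}\log|z|^2\,dd^c\eta .
\end{equation}
Hence the restriction to $Y\times\{z\}$ of a class in $H_A(Y\times\PP^1)$ does not depend on $z$. We call this \emph{rigidity}.

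To each $\F\in D(X)$ one attaches a torsor $\HH(\F)$ under $\widetilde D(X)$, functorial for isomorphisms, with $\HH(0)=\widetilde D(X)$. It has a map $\ch$ to closed currents such that $\ch(x+\eta)=\ch x+dd^c\eta$. We call $x$ \emph{smooth} if $\ch x$ is smooth. There are direct sums $x\oplus y$, inverse images $g^*x$, and products $x\cdot y$ with $y$ smooth. They are compatible with $\ch$ and with each other, and
\[
g^*(x+\eta)=g^*x+g^*\eta,\qquad (x+\eta)\cdot y=x\cdot y+\eta\ch y .
\]
A bounded complex $E$ of hermitian holomorphic bundles defines a smooth element $[E]_0$ with $\ch[E]_0=\sum(-1)^k\ch(E^k)$. If $E$ is acyclic, $[E]_0$ is its Bott-Chern class. We put $1=[\OO]_0$. In $\Alg$, the torsor $\HH(\F)$ is the set of objects over $\F$ of the category $\widehat{\mathbf D}{}^b(X)$ of \cite[\S10]{BFL}. In $\An$ it is constructed in Section \ref{sec:herm}.

A \emph{hermitian structure} $\tau$ on $f\colon X\to Y$ is a formal difference of smooth elements of $\HH(T_X)$ and $\HH(f^*T_Y)$, up to translating both by the same class. As in \cite[\S5]{BFL2}, hermitian structures can be composed and can be pulled back in transverse squares. For a closed immersion, a metric on the normal bundle gives one. The Todd form $\Td(\tau)$ is the universal series in the components of $\ch\tau$, and we put
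\[
f_\flat\eta=f_*(\eta\Td(\tau)),\qquad \Tdt(\tau',\tau)=\int_{\PP^1}\log|z|^2\Td(\tilde\tau).
\]
Here $\tilde\tau$ is any structure on $f\times\id_{\PP^1}$ that restricts to $\tau'$ at $0$ and to $\tau$ at $\infty$. Thus $dd^c\Tdt(\tau',\tau)=\Td(\tau')-\Td(\tau)$.

\begin{definition}\label{def:theory}
A \emph{theory of generalized analytic torsion classes} gives, for each proper morphism $f\colon X\to Y$ with a hermitian structure, maps $f_!\colon\HH(\F)\to\HH(f_*\F)$ that commute with isomorphisms and have the following properties.
\begin{itemize}
\item[(T0)] $f_!(x+\eta)=f_!x+f_\flat\eta$.
\item[(T1)] (Differential equation) $\ch f_!x=f_\flat\ch x$.
\item[(T2)] (Functoriality) $g^*f_!x=f'_!g'^*x$ for $x$ smooth and $g$ transverse to $f$, where $f',g'$ complete the cartesian square.
\item[(T3)] (Additivity) $f_!(x\oplus x')=f_!x\oplus f_!x'$.
\item[(T4)] (Projection formula) $f_!(x\cdot f^*y)=f_!x\cdot y$ for $x,y$ smooth.
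\item[(T5)] (Transitivity) $(gf)_!=g_!f_!$.
\end{itemize}
For smooth $x\in\HH(\F)$ and $y\in\HH(f_*\F)$, the \emph{torsion class} is $T(f,x,y)=y-f_!x$.
\end{definition}

Written in terms of $T$, properties (T1)--(T5) are the five axioms of \cite[Def.~7.1]{BFL}, and (T0) is the anomaly formula that is deduced from them there. By (T1), $T(f,x,y)$ has a representative with wave front set in $N_f$.

By (T0), properties (T2) and (T4) extend to non-smooth elements whenever both sides are defined. From (T1), (T2) and \eqref{eq:PL} we get the dependence on the hermitian structure of $f$:
\begin{equation}\label{eq:anom}
f_!^{\tau'}x-f_!^{\tau}x=f_*\bigl(\ch x\;\Tdt(\tau',\tau)\bigr).
\end{equation}
So it suffices to construct direct images, and to check identities between them, for one choice of structures. Compositions always carry the composite structure.

\section{Hermitian structures on compact complex manifolds}\label{sec:herm}

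In this section we construct the torsors $\HH(\F)$ in $\An$. We allow certain complexes of infinite rank, so that the $L^2$ metric on a Dolbeault complex defines an element of $\HH$ of the direct image.

\begin{definition}
Let $X_1,\dots,X_r$ be compact complex manifolds, and put $Z_0=Y$ and $Z_k=X_k\times\dots\times X_1\times Y$. An \emph{admissible complex} on $Y$ is a graded space
\[
\E=\bigoplus_{k=0}^rA^{0,*}(Z_k,D_k),
\]
where $D_k$ is a graded smooth vector bundle of finite rank, with a differential $A''$ of total degree one and square zero. The diagonal entries of $A''$ satisfy the Leibniz rule for $\db$. The entry from $k$ to $l$ is $A^{0,*}(Z_k)$-linear if $l>k$, and zero if $l<k$. Morphisms are chain maps that are triangular in the same way, with linear diagonal entries. We call $\E$ \emph{finite} if $D_k=0$ for $k>0$.
\end{definition}

Finite complexes are Block's cohesive modules, also called antiholomorphic superconnections. We use two results of \cite{Bl} and \cite[\S\S5--6]{BSW}. For compact $Y$, their homotopy category is equivalent to $D(Y)$, compatibly with inverse images and tensor products. Locally, each of them is isomorphic to the Dolbeault complex of a bounded complex of holomorphic bundles.

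By Grauert's theorem, an admissible complex $\E$, seen as a sheaf on $Y$, is an object of $D(Y)$. If $G$ is finite, the local description shows that the complex of fine sheaves of $A^{0,*}$-linear maps $G\to\E$ computes $R\mathcal Hom(G,\E)$. Hence $\E$ has a \emph{model}, that is, a quasi-isomorphism $G\to\E$ with $G$ finite, and the model is unique up to homotopy equivalence. By base change, $\E$ is acyclic if and only if all its fibers $\E_y$ are.

A \emph{metric} $h$ on $\E$ consists of hermitian metrics on the $D_k$ and on the $X_j$. The latter may depend on the point of $Y$, and are taken to be the same for all complexes in a diagram. The $L^2$ products on the fibers give an adjoint superconnection $A'$, with the convention $(d\bar y)^*=-dy$. The curvature $\FF=[A'',A']$ is a form on $Y$ with values in operators on the fibers, and its part of degree zero is the Laplacian of $\E_y$. It differs from a diagonal matrix of Laplace type operators by an operator that maps the Sobolev space $H^{m+1}$ to $H^m$ for all $m$. Therefore $e^{-\FF}$ is of trace class and depends smoothly on $y$.

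Let $\Str$ be the supertrace, followed by multiplication of the $(p,p)$ component by $(2\pi i)^{-p}$. The form $\ch(\E,h)=\Str e^{-\FF}$ is real and closed. For a path of metrics $h_u$,
\begin{equation}\label{eq:var}
\tfrac{d}{du}\ch(\E,h_u)=dd^c\theta_u,\qquad \theta_u=-\Str\bigl(h_u^{-1}\dot h_u\,e^{-\FF}\bigr).
\end{equation}
The proofs in \cite{BGS1} and \cite[\S\S8, 10]{BSW} apply, since they use only $A''^2=A'^2=0$ and the vanishing of $\Str$ on supercommutators. The form $\ch$ commutes with inverse images and direct sums, and with tensor products by finite complexes.

Let $\NN$ be the grading operator of the fibers. Replacing $h$ by $v^\NN h$ replaces $\FF$ by $v\FF$, with its $(p,q)$ component multiplied by $v^{-p}$. If $C$ is acyclic, its Laplacian is positive, so the integral
\[
b(C,h)=\int_1^\infty\Str\bigl(\NN e^{-\FF(v^\NN h)}\bigr)\frac{dv}v
\]
converges exponentially, and $dd^cb(C,h)=\ch(C,h)$. If $\E$ or $C$ is finite, then
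\begin{equation}\label{eq:bprod}
b(\E\otimes C)=\ch(\E)\,b(C)\quad\text{in }\widetilde A(Y).
\end{equation}
Indeed, by \eqref{eq:var} the integrand on the left is $-d\bigl(\ch(\E,v^\NN h)\,b(C,v^\NN h)\bigr)$ modulo $\operatorname{Im}\partial+\operatorname{Im}\db$, and the first factor grows at most polynomially. In particular $b(C[1])=-b(C)$.

For a quasi-isomorphism $\varphi\colon\E\to\E'$ of metrized complexes, view $\cone(z\varphi)$ as a complex on $Y\times\mathbb C$, and put
\[
\cht(\varphi)=b(\cone\varphi)+\int_{|z|\le1}\log|z|^2\,\ch(\cone(z\varphi))-\gamma\ch(\E).
\]
The constant $\gamma$ is chosen so that $\cht(\id_\OO)=0$. Since $dd^c\min(\log|z|^2,0)$ is $\delta_0$ minus the uniform measure of the unit circle, we have $dd^c\cht(\varphi)=\ch\E'-\ch\E$. By \eqref{eq:bprod}, $\cht(\id_\E)=0$, and $\cht(\varphi\otimes\id_G)=\cht(\varphi)\ch G$ for $G$ finite.

\begin{lemma}\label{lem:dev}
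Let $\varepsilon$ attach a class in $H_A(Y)$ to each string $\E_1\to\dots\to\E_m$ of quasi-isomorphisms of metrized admissible complexes, compatibly with inverse images and direct sums. Then $\varepsilon$ does not depend on the metrics. It is zero if it vanishes on strings whose first arrow is an identity and on strings with only one non-zero term.
\end{lemma}
\begin{proof}
Two systems of metrics can be joined over $Y\times\PP^1$, so the first claim follows from rigidity. Suppose that a string is block triangular. Twist the substring by $\OO(1)$ and multiply the off-diagonal entries by a section of $\OO(1)$. This joins the string, over $Y\times\PP^1$, to the sum of its diagonal blocks. So $\varepsilon$ is additive for block triangular strings.

The string $\E_1=\E_1\to\E_3\to\cdots$ maps to the given one. By additivity, the cone of this map has the same $\varepsilon$ as the given string. The terms of the cone are acyclic, so it is block triangular with diagonal blocks that have a single non-zero term.
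\end{proof}

\begin{proposition}
The class $\cht(\varphi)$ depends only on the homotopy class of $\varphi$, and $\cht(\psi\varphi)=\cht(\psi)+\cht(\varphi)$.
\end{proposition}
\begin{proof}
Let $k$ be a homotopy, and $\rho$ a smooth function on $\PP^1$ that is $0$ near $0$ and $1$ near $\infty$. On $Y\times\PP^1$, the class $\cht(\varphi+[A'',\rho k])-\cht(\varphi)$ is $dd^c$-closed, so the first claim follows from rigidity. For the second, apply Lemma \ref{lem:dev} to the difference of the two sides. The only case to check is $0\to C\to0$. There the difference is $-b(C)-b(C[1])+\gamma\ch C$, which is zero in $\widetilde A(Y)$.
\end{proof}

We define $\HH(\F)$ as the set of symbols $[G,h]+\eta$, where $G$ is a metrized finite complex with an isomorphism to $\F$ in $D(Y)$ and $\eta\in\widetilde D(Y)$. They are subject to the relation
\begin{equation}\label{eq:rel}
[G',h']=[G,h]+\cht(\varphi)
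\end{equation}
whenever $\varphi\colon G\to G'$ represents the identity of $\F$. The operations on finite complexes induce the operations on $\HH$.

For an admissible complex, formula \eqref{eq:rel} applied to a model defines a smooth element $[\E,h]\in\HH(\E)$, independent of the model. Its Chern form is $\ch(\E,h)$, and it equals $b(\E,h)$ if $\E$ is acyclic. It commutes with inverse images, direct sums and tensor products by finite complexes. Moreover,
\begin{equation}\label{eq:varH}
\tfrac d{du}[\E,h_u]=\theta_u .
\end{equation}
Indeed, $[\E,h_1]-[\E,h_0]-\int_0^1\theta_u\,du$ is $dd^c$-closed and functorial, and the path can be deformed over $\PP^1$ to a constant path.

Finally, let $E$ be a bounded complex of hermitian holomorphic bundles, and put $\ch'E=\sum(-1)^kk\ch(E^k)$. Since $\Str(\NN e^{-\FF(v^\NN h)})=\ch'E+O(v)$, the limit
\[
[E]_0=\lim_{v\to0}\bigl([E,v^\NN h]+(\log v+\gamma')\ch'E\bigr)
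\]
exists. We choose $\gamma'$ so that it is zero for $\cone(\id_\OO)$. Its Chern form is $\sum(-1)^k\ch(E^k)$, and it commutes with inverse images, sums and tensor products. For acyclic $E$ it therefore satisfies the axioms that characterize the Bott-Chern class. The proof of Lemma \ref{lem:dev} then gives $[E']_0-[E]_0=[\cone\varphi]_0$ for a quasi-isomorphism $\varphi\colon E\to E'$. So on a complete variety the torsors of $\Alg$ and $\An$ coincide.

\section{Analytic torsion for closed immersions}

We recall what is known in the presence of resolutions \cite{BGS2}, \cite[\S\S6--9]{BL}. Let $i\colon X\to Y$ be a closed immersion of complex manifolds with a metric on its normal bundle $N$. Let $F$ be a hermitian bundle on $X$, and $E$ a finite resolution of $i_*F$ by hermitian bundles. Let $S$ be a real additive genus, that is, the additive class given by a series in $\mathbb R[[x]]$. There is a class
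\[
T_S(i,F,E)=T^h(i,F,E)-2\,i_\flat\bigl(\ch(F)\,S(T_i)\bigr),
\]
where $T^h$ is the singular Bott-Chern class of Bismut, Gillet and Soul\'e with the sign of \cite{BFL}. It solves \eqref{eq:main}, commutes with transverse inverse images, and is the Bott-Chern class of $E$ when $X$ is empty. It satisfies the projection formula and the anomaly formulas for changes of metrics and of resolution. It is also transitive: if $k\colon Y\to Z$ is another closed immersion and $E'$ is a double complex whose columns $E'^a$ resolve the $k_*E^a$, then
\[
T_S(ki,F,E')=\sum_a(-1)^aT_S(k,E^a,E'^a)+k_\flat T_S(i,F,E).
\]
In $\Alg$, these classes give all the systems of maps $i_!$ that satisfy (T0)--(T5) for closed immersions \cite[\S3]{BFL}. We now prove the same in $\An$.

Let $M$ be the blow-up of $Y\times\PP^1$ along $X\times\{\infty\}$, with its maps $\rho\colon M\to Y$ and $j\colon X\times\PP^1\to M$. The fiber of $M$ over $0$ is $Y$. The fiber over $\infty$ is the union of $P=\PP(N\oplus\OO)$ and the blow-up $B$ of $Y$ along $X$. These three divisors are transverse to $j$, and $j$ restricts on them to $i$, to the zero section $s$ of $\pi\colon P\to X$, and to the empty immersion. If $dd^c\eta$ has wave front set in $N_j$, the Poincar\'e-Lelong formula gives
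\begin{equation}\label{eq:dnc}
\eta|_Y=\rho_*(\eta|_P)+\rho_*(\eta|_B)+\rho_*(\log|z|^2dd^c\eta).
\end{equation}
Suppose that classes $\delta(i)\in H_A(Y)$ commute with transverse base change and vanish when $X$ is empty. Applying \eqref{eq:dnc} to $\delta(j)$ gives $\delta(i)=\rho_*\delta(s)$. We call this \emph{specialization}. It holds in both categories.

\begin{theorem}\label{thm:closed}
For each $S$ there is a system of maps $i_!$, for the closed immersions of $\An$, that satisfies {\rm(T0)--(T5)} and has the following property. If $X$ is cut out by a transverse section of a vector bundle, with Koszul complex $E$, then $i_!1=[E]_0-T_S(i,\OO,E)$. Every system satisfying {\rm(T0)--(T5)} is obtained in this way from a unique $S$.
\end{theorem}
\begin{proof}
The zero section $s$ is cut out by the tautological section of $N(1)$. Define $s_!1$ by the formula of the statement, and put $s_!x=s_!1\cdot\pi^*x$ for smooth $x\in\HH(\F)$. Choose a hermitian structure on $j$ that extends those on $i$ and $s$. Denote the inverse images of $\F$ and $x$ to $X\times\PP^1$ by the same letters, and choose a smooth $y\in\HH(j_*\F)$. Put
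\begin{equation}\label{eq:ishriek}
i_!x=y|_Y+\rho_*(s_!x-y|_P)-\rho_*(y|_B)+\rho_*\bigl(\log|z|^2(j_\flat\ch x-\ch y)\bigr).
\end{equation}
By \eqref{eq:dnc} this does not depend on $y$. The structure on $j$ enters only through the term $i_*(\ch x\int_{\PP^1}\log|z|^2\Td(j))$. So the result does not depend on the structures on $j$ and $s$, and it satisfies \eqref{eq:anom}.

Replacing $x$ by $x+\eta$ adds $i_*(\eta\Td(s))$ to the second term and $i_*(\eta\Td(i)-\eta\Td(s))$ to the last. This gives (T0) for smooth $\eta$, and we extend $i_!$ by (T0). Applying the Poincar\'e-Lelong formula to the closed current $j_\flat\ch x-\ch y$ gives (T1). Properties (T3) and (T4) follow by taking sums and products of the auxiliary elements $y$.

Locally along $X$, the space $M$ is the product of $X$ with the deformation space of $0\in\mathbb C^r$, and all the singularities in \eqref{eq:ishriek} come from the second factor. So a map transverse to $i$ is transverse to $\rho$, $\rho|_P$ and $\rho|_B$, and every term of \eqref{eq:ishriek} commutes with it. This is (T2).

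If $X$ is cut out by a transverse section of $V$, then $X\times\PP^1$ is cut out by a transverse section of $\rho^*V(-P)$. Take for $y$ the element $[E]_0$ given by its Koszul complex $E$. Applying \eqref{eq:dnc} to $T_S(j,\OO,E)$ gives the stated formula for $i_!1$.

For (T5), let $i\colon X\to Y_1$ and $k\colon Y_1\to Y$ be closed immersions, and let $\delta=(ki)_!x-k_!i_!x\in H_A(Y)$. The deformation space of $i$ is a submanifold of that of $ki$, transverse to $Y$, $P$ and $B$. By specialization we may assume that the immersions are $X\subset\PP(N_1\oplus\OO)\subset\PP(N\oplus\OO)$, and by (T4) that $x=1$. Deform $N$ to $N_1\oplus N_2$ over $X\times\PP^1$. By the projective bundle formula and rigidity, we may assume that $N=N_1\oplus N_2$. Let $E_1,E_2$ be the Koszul complexes of the tautological sections of $N_1(1),N_2(1)$. Then (T0) and (T4) give
\[
k_!i_!1=[E_1\otimes E_2]_0-\ch[E_1]_0\,T_S(k,\OO,E_2)-k_\flat T_S(i,\OO,k^*E_1).
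\]
This is $(ki)_!1$, by the projection formula and the transitivity of $T_S$.

It remains to classify the systems. Let $\delta(i,\F)\in H_A(Y)$ be the difference between a given system and that of $S=0$. For the zero section of a line bundle $L$, the class $\delta(s,\OO)$ vanishes on the section at infinity. Hence it equals $s_\flat\beta(L)$ for a functorial class $\beta(L)\in H_A(X)$. Let $X_0,X_\infty$ be the two sections of $\PP(L\oplus\OO)$. The bundle $\OO(X_0)$ restricts to $L$ on $X_0$ and to $\OO$ on $X_\infty$, and $\OO(X_0-X_\infty)=\pi^*L$. Therefore
\[
\beta(L)=\beta(\OO)+c_1(L)\,\pi_*\beta(\OO(X_0)).
\]
Here $\beta(\OO)$ is a constant, and $\pi_*\beta(\OO(X_0))$ is again a functorial class of $L$. By iteration, $\beta$ is a real power series in $c_1(L)$. It is unique, as one sees on projective spaces.

Take $S=-\beta/2$. By specialization and (T4), the given system agrees with that of $S$ in codimension one. After pull-back to the flag bundle of $N$, which is injective on $H_A$, the zero section of $\PP(N\oplus\OO)$ is a composition of immersions of codimension one. So the two systems agree on zero sections by (T5), and everywhere by specialization.
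\end{proof}

On complete varieties this system is that of \cite{BFL}, because the latter satisfies \eqref{eq:ishriek}, by \eqref{eq:dnc}.

\section{Virtual K\"ahler metrics and heat kernels}

\begin{definition}
A \emph{virtual K\"ahler metric} on a complex manifold $X$ is a finite formal sum $\sum c_a[\omega_a]$ of hermitian metrics on $X$, with $c_a\in\mathbb Z$ and $\sum c_a=1$, that has the following property. Every point has a neighborhood $U$ such that $\sum c_a[\omega_a|_U]$, as an element of the free abelian group on the hermitian metrics of $U$, is a combination of K\"ahler metrics.
\end{definition}

\begin{theorem}\label{thm:virtual}
Every compact complex manifold has a virtual K\"ahler metric.
\end{theorem}
\begin{proof}
Choose a partition of unity $t_1,\dots,t_r$ subordinate to coordinate balls. Choose smooth real functions $\phi_i$ on $X$ with $dd^c\phi_i>0$ on the support of $t_i$. There are a hermitian metric $\omega_0$ and a number $\delta>0$ such that, at every point $x$,
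\begin{equation}\label{eq:pos}
\sum_iu_i\,dd^c\phi_i\ge2\omega_0\qquad\text{if }|u_i-t_i(x)|\le3\delta\text{ for all }i .
\end{equation}
The function $\sum t_i\phi_i$ need not be plurisubharmonic, because the $t_i$ are not constant. We replace each $t_i$ by a signed sum of almost constant functions.

Let $\kappa\colon\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. Let $m>1/\delta$ be an integer. In the group ring of the additive group $C^\infty(X,\mathbb R)$, put
\[
\xi_i=[0]+\sum_{j=0}^{m-1}\left(\Bigl[\frac{j+\kappa(t_i-j/m)}m\,\phi_i\Bigr]-\Bigl[\frac jm\,\phi_i\Bigr]\right),
\qquad \xi_1\cdots\xi_r=\sum_ac_a[\psi_a].
\]
Each $\xi_i$ has total weight one, so $\sum c_a=1$.

Fix $x$, and let $U$ be the open set where $|t_i-t_i(x)|<\delta$ for all $i$. On $U$, the terms of $\xi_i$ with $j/m\ge t_i(x)+2\delta$ vanish. The terms with $j/m\le t_i(x)-2\delta$ equal $[(j+1)\phi_i/m]-[j\phi_i/m]$. Together with $[0]$ they telescope to a single symbol $[j_0\phi_i/m]$, with $|j_0/m-t_i(x)|\le2\delta$.

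Thus $\xi_i|_U$ is a combination of functions $u_i\phi_i+O(1/m)$, where $u_i$ is a constant with $|u_i-t_i(x)|\le2\delta$. The error is measured in the $C^2$ norm, and it is uniform in $x$ because $\kappa(t_i-j/m)$ is bounded in $C^2$ independently of $j$ and $m$. By \eqref{eq:pos}, for $m$ large, $\sum c_a[\psi_a|_U]$ is a combination of functions $\psi$ with $dd^c\psi\ge\omega_0$ on $U$.

Let $\beta\colon\mathbb R\to(0,\infty)$ be smooth, with $\beta(\lambda)=\lambda$ for $\lambda\ge1$. Regard $dd^c\psi_a$ as an endomorphism of $T_X$ that is self-adjoint for $\omega_0$, and put $\omega_a=\beta(dd^c\psi_a)$. This is a smooth hermitian metric. Its restriction to $U$ depends only on $\psi_a|_U$, so the cancellations persist. For the remaining terms it equals $dd^c\psi_a$ on $U$, and so is K\"ahler there.
\end{proof}

We now prove the heat kernel estimates that we need. Let $W,X,Y$ be compact, with $\dim X=n$ and $\dim W=d$, and let $q\colon X\times Y\to Y$ be the projection. Let $\E$ be an admissible complex on $X\times Y$, with components $D_0$ on $X\times Y$ and $D_1$ on $W\times X\times Y$. We only use metrics $h$ on $\E$ whose metric $\varpi$ on $W$ does not depend on the point of $X$.

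The same space of forms is an admissible complex $q_*\E$ on $Y$. For a hermitian metric $\omega$ on $X$, let $\FF_t$ be its curvature for the metric $(h,\omega/t)$. Let $\NN_X$ be the degree of forms along $X$, and let $\Theta$ be one of the operators $1$, $\NN$, $\NN_X-n$. Estimates on $Y$ are meant in the $C^\infty$ topology.

\begin{proposition}\label{prop:heat}
\begin{enumerate}
\item As $t\to0$, there is an asymptotic expansion
\[
\Str(\Theta e^{-\FF_t})\sim\sum_{k\ge-2n}t^{k/2}\int_Xa_k(\omega).
\]
The $a_k(\omega)$ are smooth forms on $X\times Y$ of top degree along $X$. Their restriction to $U\times Y$ depends on $\omega$ only through $\omega|_U$.
\item If $\Theta=1$ and $\omega$ is K\"ahler on $U$, then on $U\times Y$ the form $a_0(\omega)$ is the part of $\Td(\omega)\ch(\E,h)$ of top degree along $X$.
\item If $D_0=0$ and $\varpi$ is replaced by $\varpi/s$, the remainder of order $t^L$ is $O(t^Ls^{-d})$, uniformly for $s,t\in(0,1]$.
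\item If $\E$ is acyclic, $\Str(\Theta e^{-v\FF_t})$ has such an expansion for $v\ge1$. There is $c>0$ such that its coefficients are $O(e^{-cv})$ and, for small $t$, its remainders are $O(t^Le^{-cv})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\hbar=\sqrt t$, and take $s=1$ except in the third statement.

\emph{Step 1: the form of $\FF_t$.} Write $1=\sum\chi_j^2$, with each $\chi_j$ supported in a contractible chart of $X$, and let $\chi$ be one of the $\chi_j$. Over this chart, $D_0$ and $D_1$ are isometric to inverse images from $Y$ and $W\times Y$. For fixed $y$, we are thus dealing with $(0,*)$-forms on $X$ with values in a fixed graded space $\K=D_0\oplus A^{0,*}(W,D_1)$. The superconnections of $\E$ read
\[
A''=\db_X+\db_Y+\sum_Id\bar x^Ia_I,\qquad A'=\partial_X+\partial_Y+\sum_Idx^Ib_I .
\]
Here $a_I,b_I$ are forms on $Y$ with values in operators on $\K$. They have order one for $I=\emptyset$, with principal part independent of $x$, and order zero otherwise.

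Let $\epsilon^i$ be exterior multiplication by $d\bar x^i$, and $\iota^i=-(\epsilon^i)^*$. After conjugation by $\hbar^{\NN_X}$, the superconnections of $q_*\E$ are obtained by the substitutions
\[
\db_X\mapsto\hbar\db_X,\qquad\partial_X\mapsto\hbar\db_X^*,\qquad d\bar x^i\mapsto\hbar\epsilon^i,\qquad dx^i\mapsto\hbar\iota^i .
\]
Hence, with $\square=[\db_X,\db_X^*]$, we have a finite sum
\[
\FF_t=\hbar^2\square+V_0+\hbar V_1+\hbar^2V_2+\cdots .
\]
The operator $V_0=V_0(x)$ is the part of degree zero along $X$ of the curvature $\FF_\E$ of $\E$. It acts on $\K$ and is of Laplace type on $W$. For $k\ge1$, $V_k$ has total order at most one, and $V_1$ contains no derivative along $X$.

Define Sobolev spaces $\K^m$ by counting each derivative along $W$ with a factor $\sqrt s$. Define spaces $H^m$ by also counting each derivative along $X$ with a factor $\hbar$. Then $\FF_t$ is a non-negative Laplacian for this scale plus an operator $H^{m+1}\to H^m$, uniformly in $s,t$. By the Duhamel series, $e^{-v\FF_t}\colon H^m\to H^{m+1}$ has norm $O(v^{-1/2})$ for $v\le1$, and $e^{-v\FF_t}$ is uniformly bounded on $H^m$. By the semigroup law it is uniformly smoothing when $v$ stays away from $0$. The same holds for $e^{-vV_0}$ on the spaces $\K^m$. For $m$ large, the inclusions $H^m\subset H^0$ and $\K^m\subset\K^0$ have trace norms $O(t^{-n}s^{-d})$ and $O(s^{-d})$.

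\emph{Step 2: a parametrix.} Put $U_0(v)=e^{-vV_0}\chi$ and $U_k=0$ for $k<0$. For $k\ge1$, solve
\begin{equation}\label{eq:transport}
(\partial_v+V_0)U_k=-[\square,U_{k-2}]-\sum_{l\ge1}V_lU_{k-l},\qquad U_k(0)=0,
\end{equation}
by Duhamel's formula. Since $\square$ has scalar principal symbol, $U_k(v)$ is a differential operator on $X$ of order at most $k/2$. It is supported in the support of $\chi$, and its coefficients are operators on $\K$.

Each step of the recursion, and each derivative in $x$, costs one derivative on $\K$, which the integrable bound $O(v^{-1/2})$ recovers. Hence the coefficients and their $x$-derivatives are bounded on every $\K^m$ for $v\le1$. Splitting the Duhamel integrals at $v/2$ shows that they are smoothing when $v$ stays away from $0$. All these bounds are uniform in $s$.

Let $P(v)=\sum_{k\le M}\hbar^kU_k(v)e^{-vt\square}$. Then $P(0)=\chi$ and $(\partial_v+\FF_t)P=Z(v)e^{-vt\square}$. Here $Z$ is a finite sum of terms $\hbar^kZ_k$, with $k>M$ and $Z_k$ of order at most $k/2$ along $X$. So $Z$ is $O(\hbar^{M/2})$ as an operator of finite order on the scale $H^m$. We have
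\begin{equation}\label{eq:duh}
e^{-v\FF_t}\chi-P(v)=-\int_0^ve^{-(v-w)\FF_t}\,Z(w)e^{-wt\square}\,dw .
\end{equation}
For $w\le v/2$ the first factor is smoothing, and for $w\ge v/2$ the second is. At $v=1$, the trace norm of \eqref{eq:duh} is therefore $O(\hbar^{M/2}t^{-n}s^{-d})$. Each derivative in $y$ costs a finite number of Sobolev orders, so the same bound holds for all derivatives in $y$.

Now $\Str(\Theta e^{-\FF_t})=\sum_j\Str(\chi_j\Theta e^{-\FF_t}\chi_j)$. Each term $\hbar^k\Str(\chi\Theta U_k(1)e^{-t\square})$ is an integral over $X$. Its integrand is a sum of products of two factors. One is a trace over $\K$ of a coefficient of $U_k$, which is $O(s^{-d})$. The other is a derivative of order at most $k/2$ of the heat kernel of $\square$, evaluated on the diagonal. It has the classical expansion in $t$, with local coefficients \cite[\S1]{Po}. The whole term is $O(t^{k/4-n}s^{-d})$. Letting $M\to\infty$ proves the first and third statements.

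\emph{Step 3: the K\"ahler case.} Where $\omega$ is K\"ahler, $\db_X=\sum\epsilon^i\nabla_{\bar i}$ and $\db_X^*=\sum\iota^i\nabla_i$ for the Levi-Civita connection. Give Getzler order one to $\nabla$, $\epsilon^i$ and $\iota^i$, and order zero to operators on $\K$ and forms on $Y$. For a form $\alpha$ on $X$, let $c(\alpha)$ be the operator obtained from $d\bar x^i\mapsto\epsilon^i$ and $dx^i\mapsto\iota^i$. Denote the part of degree $k$ along $X$ by a superscript $[k]$.

The anticommutators $[\epsilon^i,\iota^j]$ are functions, so each contraction lowers the order by two. Hence $V_k=c(\FF_\E^{[k]})$ modulo terms of order less than $k$. By the Lichnerowicz formula, $\square$ has order two and $[\square,c(\alpha)]$ has order at most $\deg\alpha+1$. So the commutator in \eqref{eq:transport} does not contribute to the top order, and by induction
\[
U_k(v)=c\bigl((e^{-v\FF_\E})^{[k]}\bigr)\chi\quad\text{modulo terms of order less than }k .
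\]
We now use Getzler's local index theorem in the following form \cite[Ch.~4]{BGV}, \cite[\S2]{Po}. If $Q$ has order at most $k$, the pointwise supertrace of $Qe^{-t\square}$ on the diagonal is $O(t^{-k/2})$. If $Q=c(\alpha)$ with $\deg\alpha=k$, then $t^{k/2}$ times this density tends to the top degree part of $(2\pi i)^{-k/2}\alpha\wedge\Td(\omega)$. Applying this after taking supertraces over $\K$, and summing over $k$ and $j$, proves the second statement.

\emph{Step 4: the acyclic case.} The part of $V_0(x)$ of degree zero on $Y$ is the square of a self-adjoint operator $\mathsf D(x)$. It is bounded below by a positive constant, since the fibers of $\E$ are acyclic. The part of $\FF_t$ of degree zero is the square of $\hbar(\db_X+\db_X^*)+\mathsf D+O(\hbar)$, with a bounded error term. The anticommutator of $\db_X+\db_X^*$ and $\mathsf D$ is bounded. So this square also has a positive lower bound, uniformly for small $t$.

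The parts of positive degree are nilpotent. Hence $e^{-vV_0}$, $e^{-v\FF_t}$ and the coefficients of the $U_k(v)$ are $O(e^{-cv})$ in the norms used above. The bound for \eqref{eq:duh} thus gains a factor $e^{-cv}$, after decreasing $c$. The remainder of order $L$ in the diagonal expansion of $e^{-vt\square}$ is $O((vt)^L)$ for all values of $vt$. This proves the last statement.
\end{proof}

\section{Analytic torsion for products}

\begin{definition}
Let $K$ be compact. A \emph{direct image along $K$} is a system of maps $p_!$ satisfying (T0)--(T4), for all the projections $p\colon K\times Y\to Y$. Direct images $p_!$ along $K$ and $q_!$ along $L$ are \emph{compatible} if $p_!q_!=q_!p_!$ on $K\times L\times Y$ for all $Y$.
\end{definition}

The central result of this section is the following.

\begin{theorem}\label{thm:products}
In $\An$, every virtual K\"ahler metric on $X$ defines a direct image along $X$. Any two direct images obtained in this way, along the same or different manifolds, are compatible.
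\end{theorem}

If a function of $t$ is a finite sum of terms in $t^{k/2}(\log t)^l$ plus $O(t^\kappa)$, for some $\kappa>0$, we denote its constant term by $\FP_t$. By \eqref{eq:varH} and Proposition \ref{prop:heat} with $\Theta=\NN_X-n$, the element $[q_*\E,h,\omega/t]$ has such an expansion, in the powers $t^{k/2}$ and $\log t$.

Let $\sum c_a[\omega_a]$ be a virtual K\"ahler metric. Give $q$ the hermitian structure defined by a metric $\tau_X$ on $T_X$, and put $\eta_X=\sum c_a\Tdt(\omega_a,\tau_X)$. For $\E$ as in Proposition \ref{prop:heat}, define
\[
Q(\E,h)=\sum_ac_a\FP_t[q_*\E,h,\omega_a/t]-q_*\bigl(\eta_X\ch(\E,h)\bigr)\in\HH(q_*\E).
\]
This makes sense in a torsor because $\sum c_a=1$.

Near each point of $X$, the non-K\"ahler metrics cancel both in $\sum c_aa_0(\omega_a)$ and in $\sum c_a\Td(\omega_a)$. So the first two statements of Proposition \ref{prop:heat} give
\begin{equation}\label{eq:lit}
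\sum_ac_a\FP_t\ch(q_*\E,h,\omega_a/t)=q_*\bigl((\Td(\tau_X)+dd^c\eta_X)\ch(\E,h)\bigr).
\end{equation}
Hence $\ch Q(\E,h)=q_\flat\ch(\E,h)$. Moreover, $Q$ commutes with base change in $Y$, with direct sums, and with tensor products by finite complexes on $Y$.

\begin{lemma}\label{lem:Q}
For every quasi-isomorphism $\varphi\colon\E\to\E'$ we have $Q(\E')-Q(\E)=q_\flat\cht(\varphi)$.
\end{lemma}
\begin{proof}
The difference of the two sides lies in $H_A(Y)$. It is functorial in $Y$ and additive, and it vanishes for identities. The proof of Lemma \ref{lem:dev} applies to it without change. So it does not depend on the metrics, and it suffices to prove that $Q(C,h)-q_\flat b(C,h)=0$ for $C$ acyclic.

Replace $h$ by $\lambda^\NN h$ and let $\lambda\to\infty$. The forms $b(C,\lambda^\NN h)$ and $\ch(C,\lambda^\NN h)$ tend to zero. Up to a constant factor, the $L^2$ metric $(\lambda^\NN h,\omega/t)$ on $q_*C$ is $\lambda^\NN$ times the metric $(h,\lambda\omega/t)$. Therefore the $(p,p)$ component of $[q_*C,\lambda^\NN h,\omega/t]$ is that of
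\[
\int_\lambda^\infty v^{-p}\Str\bigl(\NN e^{-v\FF_{t/\lambda}}\bigr)\frac{dv}v .
\]
By the last statement of Proposition \ref{prop:heat}, we may expand in $t$ under the integral, and the constant term is $O(e^{-c\lambda})$. So $Q(C,\lambda^\NN h)$ also tends to zero. Since $\widetilde A(Y)$ is Hausdorff, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:FP}
Let $E$ be a metrized finite complex on $W\times X\times Y$. Let $f(s,t)$ be the element of $\HH$ defined by its Dolbeault complex over $Y$, with the metric $\varpi/s+\omega/t$ on $W\times X$. Then $\FP_s\FP_tf$ and $\FP_t\FP_sf$ exist and are equal.
\end{lemma}
\begin{proof}
We subtract $f(1,1)$ to get values in $\widetilde A(Y)$. By \eqref{eq:varH} and the third statement of Proposition \ref{prop:heat}, there is a finite sum such that
\[
f(s,t)=\sum_ke_k(s)t^{k/2}+e'(s)\log t+O(t^{d+1}s^{-d}).
\]
Here $e_0=\FP_tf$. For fixed $\lambda>0$ we get
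\[
f(r,\lambda r)=\sum_{k\ne0}\lambda^{k/2}r^{k/2}e_k(r)+\bigl(e_0(r)+e'(r)\log r\bigr)+e'(r)\log\lambda+O(r).
\]
On the other hand, apply the first statement of Proposition \ref{prop:heat} to the manifold $W\times X$ with the metric $\varpi+\omega/\lambda$. It shows that $f(r,\lambda r)$ has an expansion in the powers $r^{k/2}$ and $\log r$. Let $g(\lambda)$ be its constant term, and $g_1(\lambda)$ the coefficient of $\log r$.

The functions $\lambda^{k/2}$ and $\log\lambda$ are linearly independent. Hence their coefficients in the last display are, up to $O(r)$, fixed linear combinations of finitely many $f(r,\lambda_ir)$. So these coefficients have expansions in $r$. It follows that $g$ and $g_1$ are finite combinations of the $\lambda^{k/2}$ and $\log\lambda$. The constant term of $g$ is
\[
\FP_r\bigl(e_0(r)+e'(r)\log r\bigr)=\FP_re_0(r)=\FP_s\FP_tf .
\]
By symmetry, $\FP_t\FP_sf$ is the constant term of the function $\lambda\mapsto\FP_rf(\lambda r,r)$. This function is $g(1/\lambda)+g_1(1/\lambda)\log\lambda$, which has the same constant term as $g$.
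\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
For $G$ finite, put $q_!([G,h]+\eta)=Q(G,h)+q_\flat\eta$. This is well defined by Lemma \ref{lem:Q}, and (T0)--(T4) follow from the properties of $Q$. Applied to a model, the same lemma gives
\begin{equation}\label{eq:adiab}
q_![\E,h]=Q(\E,h)
\end{equation}
also for complexes $\E$ that are not finite.

Let $p_!$ be defined by a virtual K\"ahler metric $\sum c'_b[\varpi_b]$ on $W$, and let $E$ be a metrized finite complex on $W\times X\times Y$. Then
\[
p_![E]=\sum_bc'_b\FP_s[p_*E,\varpi_b/s]-p_*(\eta_W\ch E).
\]
The map $q_!$ is affine and continuous, so it commutes with $\FP_s$. Apply \eqref{eq:adiab} to $\E=p_*E$, and then \eqref{eq:lit} to $p$. With $f_{ab}$ the function of Lemma \ref{lem:FP} for $\omega_a$ and $\varpi_b$, we obtain
\begin{multline*}
q_!p_![E]=\sum_{a,b}c_ac'_b\FP_s\FP_tf_{ab}\\
-(qp)_*\Bigl(\bigl(\eta_X\Td(\tau_W)+\eta_W\Td(\tau_X)+\eta_Xdd^c\eta_W\bigr)\ch E\Bigr).
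\end{multline*}
The first term is symmetric in $X$ and $W$ by Lemma \ref{lem:FP}. The second is symmetric because $\eta_Xdd^c\eta_W=\eta_Wdd^c\eta_X$ in $\widetilde A$.
\end{proof}

\section{Compatible analytic torsion classes}\label{sec:comp}

In this section we compare direct images along compact manifolds with those for closed immersions. The arguments are valid in both $\Alg$ and $\An$. We fix a genus $S$ and the corresponding maps $i_!$.

\begin{lemma}\label{lem:comm}
Let $p_!$ be a direct image along $K$, and $i\colon X\to Y$ a closed immersion. Then $p_!(\id_K\times i)_!=i_!p_!$.
\end{lemma}
\begin{proof}
The difference, evaluated at a smooth element $x$, lies in $H_A(Y)$. By specialization we may assume that $i$ is the zero section $s$ of $\pi\colon P\to X$. Then (T2) and (T4) give $(\id\times s)_!x=\pi^*x\cdot p^*s_!1$. The image of this element under $p_!$ is $\pi^*p_!x\cdot s_!1=s_!p_!x$.
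\end{proof}

For $\alpha\in H_A(K)$, the formula $p_!^\alpha x=p_!x-p_\flat(\alpha\ch x)$ defines another direct image along $K$, which we call a \emph{twist} of $p_!$. By (T0) and (T1), twisting preserves compatibility. We say that $p_!$ is \emph{normalized} if $p_!\sigma_!=\id$ for every section $\sigma\colon Y\to K\times Y$, where $p\sigma$ has the trivial hermitian structure.

\begin{proposition}\label{prop:norm}
Every direct image along $K$ has a normalized twist. Two normalized direct images along $K$ that are compatible are equal.
\end{proposition}
\begin{proof}
Let $\Delta$ be the diagonal of $K$, seen as a section of the second projection. By (T1), the class $\alpha=p_!\Delta_!1-1$ lies in $H_A(K)$. Since $p_\flat(\alpha\,\Delta_\flat1)=\alpha$, we have $p_!^\alpha\Delta_!1=1$. Every section $\sigma$ is a transverse base change of $\Delta$, so $p_!^\alpha\sigma_!1=1$. By (T4),
\[
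p_!^\alpha\sigma_!x=p_!^\alpha(\sigma_!1\cdot p^*x)=x .
\]
For the second claim, the diagonal $e\colon K\times Y\to K\times K\times Y$ is a section of both projections. Hence $p'_!x=p'_!p_!e_!x=p_!p'_!e_!x=p_!x$.
\end{proof}

\begin{proposition}\label{prop:moi}
Let $K$ be a complete variety in $\Alg$, or a Moishezon manifold in $\An$. Then there is a direct image along $K$ that is compatible with every direct image along every $L$. Consequently there is exactly one normalized direct image along $K$.
\end{proposition}
\begin{proof}
First let $K=\PP^n$. A direct image $p_!$ exists, by \cite{BFL} in $\Alg$ and by Theorem \ref{thm:products} in $\An$. Let $q_!$ be a direct image along $L$. The class $\delta=p_!q_!x-q_!p_!x\in H_A(Y)$ depends only on the object $\F$ underlying $x$.

This class is additive on distinguished triangles. Indeed, the cone of a morphism $u$ is joined over $\PP^1$ to the cone of the zero morphism, by multiplying $u$ by a section of $\OO(1)$; so rigidity and (T3) apply. By (T2) and (T4), $\delta$ vanishes on the objects $\OO(k)\boxtimes\mathcal G$ with $\mathcal G\in D(L\times Y)$. These generate $D(\PP^n\times L\times Y)$, by the Koszul resolution of the diagonal of $\PP^n$. So $\delta=0$.

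In general, choose a modification $\beta\colon K'\to K$ with $K'\subset\PP^n$ smooth and projective. The maps $p'\colon K'\times Y\to Y$ and $\beta\colon K'\times Y\to K\times Y$ are closed immersions followed by projections along $\PP^n$. This defines $p'_!$ and $\beta_!$. They commute with $q_!$, by the first case and Lemma \ref{lem:comm}. Since $\beta_*\beta^*\F=\F$, we may put, for smooth $x$,
\[
p_!x=p'_!\beta^*x+p_\flat(x-\beta_!\beta^*x),
\]
where $p'=p\beta$ has the composite structure. Properties (T0)--(T4) are inherited from $p'_!$ and $\beta_!$. The map $q_!$ commutes with $p'_!$ and $\beta_!$, and with $\beta^*$ by (T2). So it commutes with $p_!$. The last claim follows from Proposition \ref{prop:norm}.
\end{proof}

\section{Generalized analytic torsion classes}\label{sec:gen}

We call two theories \emph{compatible} if every direct image along a compact manifold in the first is compatible with every direct image along a compact manifold in the second. By (T5), each theory is compatible with itself. We can now prove the main result.

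\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every real additive genus $S$ defines a canonical theory $T_S$ of generalized analytic torsion classes in $\An$, and one in $\Alg$. The two agree on complete varieties, and the second extends the theory of \cite{BFL}. For all $f,x,y$,
\begin{equation}\label{eq:genus}
T_S(f,x,y)-T_0(f,x,y)=-2f_\flat\bigl(\ch x\;S(T_f)\bigr).
\end{equation}
\item Every theory in $\Alg$ equals $T_S$ for a unique $S$.
\item Let $T$ be a theory in $\An$. There is a unique $S$ such that $T$ and $T_S$ agree on every map $X\to Y$ that factors through a closed immersion $X\to K\times Y$ with $K$ Moishezon. Moreover, $T=T_S$ if and only if $T$ is compatible with $T_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with existence. For closed immersions we use the maps attached to $S$. For each compact $K$, let $p^K_!$ be the normalized twist of the direct image given by Theorem \ref{thm:products} in $\An$, and by Proposition \ref{prop:moi} in $\Alg$. These direct images are pairwise compatible. By Proposition \ref{prop:norm} they do not depend on any choice. In particular, they do not depend on the virtual K\"ahler metrics.

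Let $f\colon X\to Y$ be proper. Choose $a\colon X\to K$, with $K$ compact, such that $(a,f)\colon X\to K\times Y$ is a closed immersion. In $\An$ one can take $K=X$, and in $\Alg$ a smooth compactification of $X$. Put
\[
f_!=p^K_!\,(a,f)_! .
\]
Let $a'\colon X\to L$ be any morphism, with $L$ compact. The immersion $(a',a,f)$ is the section $(a',\id_X)$ followed by $\id_L\times(a,f)$. By Lemma \ref{lem:comm} and the normalization of $p_!^L$,
\begin{equation}\label{eq:indep}
p^L_!\,(a',a,f)_!=(a,f)_!\,p^L_!\,(a',\id_X)_!=(a,f)_! .
\end{equation}
If $(a',f)$ is also a closed immersion, then \eqref{eq:indep} and its symmetric version give
\[
p^K_!(a,f)_!=p^K_!p^L_!(a',a,f)_!=p^L_!p^K_!(a',a,f)_!=p^L_!(a',f)_! .
\]
So $f_!$ is well defined. Taking $K$ to be a point shows that it extends the maps given for closed immersions. Taking $a$ to be the projection shows that it extends $p^K_!$.

If $g$ is transverse to $f$, then $\id_K\times g$ is transverse to $(a,f)$. Hence (T0)--(T4) follow from the same properties of the two factors.

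For (T5), let $g\colon Y\to Z$ be proper, with a closed immersion $(b,g)\colon Y\to L\times Z$. Choose $a$ to be an open immersion, so that $(a,gf)$ is a closed immersion. We use in turn Lemma \ref{lem:comm}, transitivity for closed immersions, compatibility, and \eqref{eq:indep}:
\begin{align*}
g_!f_!&=p^L_!\,(b,g)_!\,p^K_!\,(a,f)_!=p^L_!p^K_!\,(a,bf,gf)_!\\
&=p^K_!p^L_!\,(a,bf,gf)_!=p^K_!\,(a,gf)_!=(gf)_! .
\end{align*}
Thus $T_S$ is a theory.

Now let $T$ be any theory. On closed immersions it agrees with $T_S$ for a unique $S$, by Theorem \ref{thm:closed} in $\An$ and by \cite[\S3]{BFL} in $\Alg$. By (T5), its direct images along compact manifolds are normalized, and together with the closed immersions they determine $T$. If $K$ is complete or Moishezon, its direct image along $K$ is that of $T_S$, by Proposition \ref{prop:moi}. This proves the second statement and the first half of the third.

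The same argument, within the category of complete varieties, shows that the two theories $T_S$ agree there. The restriction of $T_S$ to projective morphisms is the theory of \cite{BFL}, by the uniqueness in \cite[Thm.~7.7]{BFL}.

By construction, the direct images of $T_S$ along compact manifolds are twists of those of $T_0$. So $T_S$ is compatible with $T_0$. Conversely, if $T$ is compatible with $T_0$, it is compatible with $T_S$, and then $T=T_S$ by Proposition \ref{prop:norm}.

Finally, since $S$ is additive, adding the right hand side of \eqref{eq:genus} to $T_0$ gives a theory. It has genus $S$ on closed immersions, and its direct images along compact manifolds are twists of those of $T_0$. So it is $T_S$.
\end{proof}

\begin{remark}
By Proposition \ref{prop:norm}, a theory in $\An$ is one of the $T_S$ if and only if its direct images along compact manifolds are twists of the heat kernel direct images of Theorem \ref{thm:products}. By \cite[\S8]{BFL}, the theory $T_{-R/2}$ gives the Bismut-K\"ohler classes on projective K\"ahler fibrations of algebraic varieties.
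\end{remark}

Property (T1) contains the theorem of Bismut, Shen and Wei. From their work we have used only the formalism of finite complexes and their Chern forms, so we obtain a proof without the hypoelliptic Laplacian.

\begin{corollary}[\cite{BSW}]
Let $f\colon X\to Y$ be a holomorphic map of compact complex manifolds, and $\F\in D(X)$. Then $\ch(f_*\F)=f_*\bigl(\ch(\F)\Td(T_f)\bigr)$ in Bott-Chern cohomology.
\end{corollary}

\end{document}
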